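\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Diffusive and ballistic energy growth in the kicked square billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a particle in a square billiard with a periodically pulsed radial source at its center. Matrasulov, Salomov, Milibaeva and Iskandarov observed numerically that its mean energy grows linearly in time. We prove this law for strong kicks, find its coefficient, and show that it can fail at late times. After rescaling, the coupling $\alpha$, the period $T$ and the side $a$ enter only through $\kappa=8\pi\alpha T/a^2$. For $1\ll t/T\ll\kappa/\ln^4\kappa$ the unfolded momentum is asymptotically Brownian and $\langle E\rangle\sim Dt$, with $D=32\pi^2\sigma^2\alpha^2/(a^2T)$. The number $\sigma^2$ is given by a geometrically convergent series which accounts for the free flights between kicks. We also construct infinitely many intervals of arbitrarily large $\kappa$ in which accelerator modes trap a positive volume of orbits forever. In these intervals $\langle E\rangle$ is asymptotically of order $t^2$, and the linear law has broken down when $t/T\gg\kappa^{10}$.
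\end{abstract}
\maketitle

\section{Introduction}

Diffusive heating by periodic kicks is a basic effect of Hamiltonian chaos. For the kicked rotor, Chirikov estimated its rate by treating the phases at successive kicks as independent \cite{chir}, and Rechester and White computed corrections to this estimate \cite{rw}. Stable accelerator modes are known to spoil diffusion at late times \cite{chir,karney}. Diffusion in symplectic maps of higher dimension was studied in Refs.~\cite{kook,aguer}.

Rigorous results are much more limited. The closest to ours is that of Blumenthal, De Simoi and Zhang \cite{bdz}. For the rotor with large kick strength $K$, they proved a central limit theorem for $o(K^{1/4})$ kicks; see also Ref.~\cite{blum}. Positive metric entropy of the rotor at every large $K$ was established recently \cite{openai,slij}. The latter theorems concern Lyapunov exponents of a two-dimensional map and give no law for the energy.

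In billiards, heating has been studied for moving walls \cite{grt} and for rapidly oscillating fields \cite{hj}. Matrasulov, Salomov, Milibaeva and Iskandarov \cite{msmi} introduced a square billiard with static walls, in which the particle is kicked only if it lies in a central disc when the pulse arrives. Their simulations showed linear growth of the mean energy. They concluded that the growth rate depends on the coupling and the period separately and has no simple representation. We know of no later proof of this law or formula for its rate.

In this paper we treat the model of Ref.~\cite{msmi} without adding noise or changing the force. We prove the linear law, with its exact coefficient, for all large values of the dimensionless strength $\kappa$ and for $o(\kappa/\ln^4\kappa)$ periods. We obtain the limiting distribution of the energy as well. We then show that no such theorem can hold for all times and all large $\kappa$, because for infinitely many parameter intervals the growth is eventually quadratic.

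The billiard differs from the rotor in several ways. Its phase space is four-dimensional, the derivative of its force is discontinuous, and the flights between kicks can be arbitrarily long. These flights carry information from one kick to the next even when $\kappa\to\infty$, so the limiting process is a Markov chain with dependent kicks. Our proof uses the idea of following densities along expanding surfaces \cite{dolg,bdz}, an inequality of Lasota--Yorke type \cite{ly}, Nagaev's spectral method \cite{nagaev}, and a Fourier argument for long flights in the spirit of Ref.~\cite{bgw}. Rescaling an accelerator mode to a quadratic map is familiar from the rotor \cite{karney}.

Section II describes the model and states the results. Sections III and IV prove the diffusive and the ballistic law, respectively. Section V is a summary.

\section{Kicked billiard vs random flights}

A particle of unit mass moves in a square of side $a$ with elastic reflections. Let $\rho$ be its distance from the center. At the times $T,2T,\dots$ it receives the impulse $-\nabla[\alpha\cos(8\pi\rho/a)]$ if $\rho<a/4$, and no impulse otherwise. We take $\alpha>0$.

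Unfold the square by reflections, measure the position from the center in units of $a$, and measure the velocity in units of $a/T$. The motion becomes
\begin{equation}\label{map}
x_{n+1}=x_n+v_n,\qquad v_{n+1}=v_n+\kappa f(x_{n+1}),\qquad \kappa=\frac{8\pi\alpha T}{a^2}.
\end{equation}
Here $x_n\in\TT^2=\mathbb R^2/\mathbb Z^2$, and
\[
f(x)=\sin(8\pi|x|)\,\frac{x}{|x|}\quad\text{in }B=\{|x|<1/4\},\qquad f=0\quad\text{outside }B .
\]
The function $f$ is odd and Lipschitz, and $|f|\le1$. The disc $B$ has area $b=\pi/16$. Unfolding preserves the speed, so the energy at time $nT$ is
\begin{equation}\label{energy}
E_n=\frac{a^2|v_n|^2}{2T^2}=\frac{32\pi^2\alpha^2}{a^2}\Big|S_n+\frac{v_0}{\kappa}\Big|^2,\qquad S_n=\sum_{t=1}^nf(x_t).
\end{equation}
We write $\langle\cdot\rangle$ for the average over independent $x_0$ and $v_0$, both uniform in $[-\frac12,\frac12]^2$. Modulo one this is the invariant Lebesgue measure on $\TT^4$, so the sequence $x_t$ is stationary. Other ensembles are discussed at the end of Section III.

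For a flight starting from $(x,v)$, define its length and its end point by
\[
\tau(x,v)=\min\{m\ge1:x+mv\in B\},\qquad y(x,v)=x+\tau(x,v)v .
\]
For every $x$ they are defined for almost every $v$. In the \emph{random flight model}, the velocity modulo one is drawn afresh from the uniform distribution after each kick. The kick positions then form a Markov chain with transition operator
\begin{equation}\label{P}
Pg(x)=\int_{\TT^2}g(y(x,v))\,dv .
\end{equation}
Substituting $v=(y-x+k)/m$ gives its kernel on $B\times B$:
\[
P(x,y)=\sum_{m\ge1}\frac1{m^2}\,\#\Big\{k\in\{0,\dots,m-1\}^2:\ x+\frac{i}{m}(y-x+k)\notin B\ \text{ for }0<i<m\Big\}.
\]
Reversing the flight shows that the kernel is symmetric. The term $m=1$ equals $1$. The term $m=2$ equals $3/4$, because exactly one of the four midpoints $(x+y+k)/2$ lies in $B$. Hence $P(x,y)\ge7/4$, and $P$ contracts functions of zero mean on $B$ by the factor $1-7b/4<2/3$, both in $L^2(B)$ and in the supremum norm. We can therefore define
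\begin{equation}\label{sigma}
\sigma^2=\sigma_0^2+2\sum_{k\ge1}\int_Bf\cdot P^kf\,dx,\qquad \sigma_0^2=\int_B|f|^2dx=\frac{\pi}{32}.
\end{equation}
The spectral theorem gives $1/5<\sigma^2/\sigma_0^2<5$.

\begin{theorem}\label{th1}
Let $n\to\infty$ and $\kappa\to\infty$ in any way such that $n\ln^4\kappa/\kappa\to0$. Then
\begin{equation}\label{law}
\langle E_n\rangle=(1+o(1))\,D\,nT,\qquad D=\frac{32\pi^2\sigma^2\alpha^2}{a^2T}.
\end{equation}
Moreover, the process $S_{\lfloor ns\rfloor}/\sqrt n$, $0\le s\le1$, converges in law to a planar Brownian motion with covariance matrix $\frac12\sigma^2sI$. In particular, $E_n/(DnT)$ converges in law to an exponential variable of mean one.
\end{theorem}

The factor $\alpha^2/T$ agrees with the monotone dependence on $\alpha$ and $T$ reported in Ref.~\cite{msmi}. Keeping only $\sigma_0^2$ in Eq.~\eqref{sigma} gives the random phase estimate $\pi^3\alpha^2/(a^2T)$. Unlike the Rechester--White corrections for the rotor, the other terms of Eq.~\eqref{sigma} do not depend on the kick strength.

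\begin{theorem}\label{th2}
There are constants $c,C>0$ with the following property. For every sufficiently large integer $m$ there is a nonempty open interval $I_m\subset[\sqrt2\,m-C,\sqrt2\,m+C]$ such that, for all $\kappa\in I_m$ and all $n\ge1$,
\begin{equation}\label{ballistic}
c\,\kappa^{-10}n^2\le\frac{a^2}{\alpha^2}\langle E_n\rangle\le Cn^2 .
\end{equation}
\end{theorem}

Thus, for $\kappa\in I_m$, the ratio $\langle E_n\rangle/(DnT)$ is close to one when $1\ll n\ll\kappa/\ln^4\kappa$ and is large when $n\gg\kappa^{10}$.

\section{Diffusive growth of the energy}

In this section $\kappa$ is large and $\ell=\ln\kappa$. The letter $C$ denotes constants independent of $\kappa$, of time and of the initial position.

The matrix $H=\partial f/\partial x$ is smooth in $B$ up to the boundary. Its eigenvalues are $8\pi\cos(8\pi|x|)$ and $\sin(8\pi|x|)/|x|$. Their zeros are simple and lie on the circles $|x|=1/16,\,1/8,\,3/16,\,1/4$, the last of which is $\partial B$. Let $d(x)$ be the distance to these four circles, and let $A_r=\{x\in\TT^2:d(x)\le r\}$. Then
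\begin{equation}\label{Hinv}
\|H(x)^{-1}\|\le C/d(x)\quad(x\in B),\qquad |A_r|\le Cr .
\end{equation}

\subsection{Free flights}

For a bounded function $g(y,m)$ of the end point and the length of a flight, put
\[
\bar g(x)=\int_{\TT^2}g\big(y(x,v),\tau(x,v)\big)\,dv .
\]
If $g$ does not depend on $m$, then $\bar g=Pg$.

\begin{lemma}\label{flights}
(a) There are a finite union $\Gamma$ of closed geodesics of $\TT^2$ and a constant $C_1$ such that $\tau(x,v)\ge m$ implies $v\in\Omega_m=\{v:\dist(v,\Gamma)\le C_1/m\}$.

(b) If $\dist(x,x')\le r<1/2$, then $|\bar g(x)-\bar g(x')|\le Cr\ln(1/r)\sup|g|$.
\end{lemma}

\begin{proof}
(a) Choose a real trigonometric polynomial $h$ with positive mean $\hat h_0$ and with $h\le0$ outside $B$. If $\tau\ge m\ge2$, then $\sum_{i=1}^{m-1}h(x+iv)\le0$. Summing the geometric series gives
\[
(m-1)\hat h_0\le\sum_{k\ne0}\frac{|\hat h_k|}{2\dist(k\cdot v,\mathbb Z)} .
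\]
So $\dist(k\cdot v,\mathbb Z)\le C/m$ for one of finitely many $k\neq0$. The case $m=1$ is covered by enlarging $C_1$.

(b) Call $v$ exceptional for $x$ if $x+iv\in A_r$ for some $1\le i\le\tau(x,v)$. The set $\Omega_i$ is covered by $Ci$ squares of side $1/i$, and $v\mapsto x+iv$ maps each square onto $\TT^2$ with Jacobian $i^2$. The exceptional set therefore has measure at most
\[
\sum_{i\le1/r}Cr/i+|\Omega_{\lceil1/r\rceil}|\le Cr\ln(1/r).
\]
Write $x'=x+s$ with $|s|\le r$. The flights $(x,v)$ and $(x',v-s/m)$ have the same $m$th point, and their earlier points differ by at most $r$. Thus
\[
\bar g(x)-\bar g(x')=\sum_m\int g(x+mv,m)\big[1_{\tau(x,v)=m}-1_{\tau(x',v-s/m)=m}\big]dv .
\]
If just one of the two flights has length $m$, it passes within $r$ of $\partial B$, so its velocity is exceptional. For either starting point the sets $\{\tau=m\}$ are disjoint. The sum is therefore bounded by $\sup|g|$ times the total measure of the two exceptional sets.
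\end{proof}

\subsection{Smoothness of the ensemble}

Fix $x_0$ and regard the orbit as a function of $w=v_0\in\TT^2$. We write $\E$ for integration over $w$, and $\E[X;A]$ for $\E[X1_A]$. Index the orbit by its kicks, taking velocities modulo one:
\[
y_0=x_0,\quad u_0=w,\qquad \tau_j=\tau(y_j,u_j),\quad y_{j+1}=y_j+\tau_ju_j,\quad u_{j+1}=u_j+\kappa f(y_{j+1}).
\]
Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $\delta=C_0\ell/\kappa$. The constant $C_0\ge1$ will be fixed in Lemma \ref{LY}, and until then no constant $C$ depends on it. We remove very long flights and close approaches to the four circles by the factors
\[
c_j=1_{\tau_j\le\kappa}\prod_{i=1}^{\tau_j}\chi\big(d(y_j+iu_j)/\delta\big),\qquad G_j=c_0c_1\cdots c_{j-1}.
\]
Let $U_j$ be the set of $w$ for which $\tau_0,\dots,\tau_{j-1}\le\kappa$ and $d(x_t)>\delta/4$ for $1\le t\le\tau_0+\dots+\tau_{j-1}$. This set is open. On it the first $j$ flight lengths are locally constant, and $y_j,u_j$ are smooth. The function $G_j$ is Lipschitz and has compact support in $U_j$.

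\begin{lemma}\label{geom}
On $U_j$ the map $w\mapsto u_j$ is a local diffeomorphism, and so is $w\mapsto y_j$ if $j\ge1$. Put $Q_j=\partial y_j/\partial u_j$ and $\nu_j=\kappa\|Q_j\|^2$. Then $Q_0=0$, and for $j\ge1$
\begin{equation}\label{Q}
\|Q_j\|\le\frac{C}{\kappa\,d(y_j)}\le\frac12,\qquad \|\partial_{u_j}Q_j\|+\big|\partial_{u_j}\ln|\det Q_j|\big|\le C\nu_j .
\end{equation}
\end{lemma}

\begin{proof}
Assume inductively that $\|Q_j\|\le1/2$ and $\|\partial_{u_j}Q_j\|\le\kappa$. The matrix $\partial y_{j+1}/\partial u_j=\tau_j+Q_j$ has an inverse of norm at most $2$, and
\[
Q_{j+1}^{-1}=\frac{\partial u_{j+1}}{\partial y_{j+1}}=\kappa H(y_{j+1})+(\tau_j+Q_j)^{-1}.
\]
Since $\kappa d(y_{j+1})\ge\ell/4$, Eq.~\eqref{Hinv} shows that this matrix is invertible and gives the first bound. Its derivative with respect to $y_{j+1}$ is at most $C\kappa$, so its derivative with respect to $u_{j+1}$ is at most $C\kappa\|Q_{j+1}\|$. The formulas for the derivatives of an inverse and of a determinant now give
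\[
\|\partial_{u_{j+1}}Q_{j+1}\|\le C\kappa\|Q_{j+1}\|^3\le\kappa,\qquad \big|\partial_{u_{j+1}}\ln|\det Q_{j+1}|\big|\le C\kappa\|Q_{j+1}\|^2 .\qedhere
\]
\end{proof}

We measure smoothness as follows. Let $\xi(w)\in\TT^2$ be a local diffeomorphism of an open set, with Jacobian $J=|\det\partial\xi/\partial w|$. For a Lipschitz function $W$, put
\[
[W]_\xi=J\,|\partial_\xi(W/J)| .
\]
The product and chain rules give
\begin{equation}\label{rules}
[W\psi]_\xi\le|\psi|[W]_\xi+|W||\partial_\xi\psi|,\qquad
[W]_{\xi'}\le\Big\|\frac{\partial\xi}{\partial\xi'}\Big\|[W]_\xi+|W|\,\Big|\partial_{\xi'}\ln\Big|\det\frac{\partial\xi}{\partial\xi'}\Big|\Big| .
\end{equation}
Suppose that $W$ has compact support in the open set. The image of the measure $W\,dw$ under $\xi$ has a density $q$, which is the sum of $W/J$ over preimages. Hence $\int|\nabla q|\le\E[W]_\xi$. The Poincar\'e inequality on $\TT^2$ gives
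\begin{equation}\label{poinc}
\int|q-\E W|\le C\,\E[W]_\xi .
\end{equation}
The trace inequality for $W^{1,1}(\TT^2)$, applied to the image of $|W|\,dw$, gives
\begin{equation}\label{trace}
\E[|W|;\,\xi\in A_r]+\E[|W|;\,\dist(\xi,\Gamma)\le r]\le Cr\,\E\big(|W|+[W]_\xi\big).
\end{equation}
Summing over dyadic values of $d(\xi)$, we also have, for $0<r<1/2$,
\begin{equation}\label{dyad}
\E\Big[\frac{|W|}{d(\xi)};\,d(\xi)\ge r\Big]\le C\ln\frac1r\,\E\big(|W|+[W]_\xi\big),\qquad
\E\Big[\frac{|W|}{d(\xi)^2};\,d(\xi)\ge r\Big]\le\frac Cr\,\E\big(|W|+[W]_\xi\big).
\end{equation}

Now let $e_j(y,m)$ be any complex functions with $|e_j|\le2$ and $|\nabla_ye_j|\le1$ for $y\in B$. Define
\begin{equation}\label{weights}
W_0=1,\qquad W_{j+1}=W_j\,c_j\,e_j(y_{j+1},\tau_j),\qquad M_j=\max_{i\le j}\E|W_i| .
\end{equation}
The next lemma shows that these weighted ensembles remain smooth, uniformly in the number of kicks.

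\begin{lemma}\label{LY}
If $C_0$ is large enough, then for all $j\ge0$ and $r>0$
\begin{gather}
\E[|W_j|;\,\tau_j>\kappa]\le\frac{CM_j}{\kappa},\qquad
\sum_{1\le i\le\kappa}\E[|W_j|;\,\tau_j\ge i,\ y_j+iu_j\in A_r]\le Cr\ell M_j,\label{flux}\\
\E[W_{j+1}]_{y_{j+1}}\le C\ell M_j .\label{BV}
\end{gather}
\end{lemma}

\begin{proof}
Put $V_j=\E([W_j]_{u_j}+\nu_j|W_j|)$, so that $V_0=0$. We show that $V_j\le M_j$ implies Eqs.~\eqref{flux} and \eqref{BV}, and also $V_{j+1}\le M_{j+1}$.

Equation \eqref{trace} with $\xi=u_j$ gives
\[
\E[|W_j|;\,\dist(u_j,\Gamma)\le2C_1/i]\le CM_j/i .
\]
Together with Lemma \ref{flights}(a), this proves the first bound in Eq.~\eqref{flux}.

For the second, choose $0\le\psi_i\le1$ equal to one on $\Omega_i$, vanishing where $\dist(u,\Gamma)>2C_1/i$, and with $|\nabla\psi_i|\le Ci$. Use the coordinate $\xi=y_j+iu_j$. Since $\partial\xi/\partial u_j=i+Q_j$, Eqs.~\eqref{Q} and \eqref{rules} give
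\[
[W_j\psi_i(u_j)]_\xi\le\frac Ci\big([W_j]_{u_j}+\nu_j|W_j|+|W_j||\nabla\psi_i(u_j)|\big).
\]
Thus $\E(|W_j\psi_i|+[W_j\psi_i]_\xi)\le CM_j/i$. By Eq.~\eqref{trace}, the $i$th term of the sum in Eq.~\eqref{flux} is at most $CrM_j/i$. Summation proves the bound.

On $U_{j+1}$ we have $\|\partial(y_j+iu_j)/\partial y_{j+1}\|=\|(i+Q_j)(\tau_j+Q_j)^{-1}\|\le3$ for $i\le\tau_j$. Therefore
\[
[W_{j+1}]_{y_{j+1}}\le C\Big([W_j]_{u_j}+\nu_j|W_j|+|W_j|+\frac{|W_j|}{\delta}\,\#\{1\le i\le\tau_j:y_j+iu_j\in A_\delta\}\Big).
\]
Integrating over $U_{j+1}$ and using Eq.~\eqref{flux} with $r=\delta$ proves Eq.~\eqref{BV}.

Finally, $d(y_{j+1})\ge\delta/2$ on the support of $W_{j+1}$. Change the coordinate from $y_{j+1}$ to $u_{j+1}$, and apply Eqs.~\eqref{Q}, \eqref{rules} and \eqref{dyad}:
\[
V_{j+1}\le\frac C{\kappa\delta}\E[W_{j+1}]_{y_{j+1}}+\frac C\kappa\E\frac{|W_{j+1}|}{d(y_{j+1})^2}
\le\frac{C\ell M_j}{\kappa\delta}=\frac C{C_0}M_j .
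\]
Taking $C_0\ge C$ closes the induction.
\end{proof}

\subsection{Comparison with a random flight}

Put
\[
r_0=\kappa^{-1/2},\qquad \varepsilon=\ell^2\kappa^{-1/2},\qquad \eta=\ell^2/\kappa,
\]
and use the norm
\[
\|g\|_*=\sup|g|+\frac1{r_0\ell}\sup\{|g(y,m)-g(y',m)|:\ m\ge1,\ y,y'\in B,\ |y-y'|\le r_0\}.
\]
This norm is submultiplicative. We have $\|f\|_*\le C$, and $\|\bar g\|_*\le C\sup|g|$ by Lemma \ref{flights}(b).

\begin{lemma}\label{step}
For all $j\ge0$,
\begin{gather}
\E|W_j|(1-c_j)\le C\eta M_j,\label{loss}\\
\big|\E W_jc_j\,g(y_{j+1},\tau_j)-\E W_j\,\bar g(y_j)\big|\le C\varepsilon\|g\|_*M_j .\label{onestep}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{loss} follows from Eq.~\eqref{flux} with $r=\delta$. Since $\eta\le\varepsilon$, we may omit $c_j$ in Eq.~\eqref{onestep}. For $j=0$ the two terms are then equal.

Let $j\ge1$ and $\|g\|_*\le1$, and write $F(x,v)=g(y(x,v),\tau(x,v))$. Replace $W_j$ by $W'=W_j\chi(d(y_j)/r_0)$. By Eqs.~\eqref{trace} and \eqref{BV} this costs at most $Cr_0\ell M_j$.

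Take a finite partition of unity $\{\psi_z\}$ on $B$, indexed by points $z\in B$, with $\psi_z$ supported within $r_0$ of $z$ and $\sum_z|\nabla\psi_z|\le C/r_0$. Equations \eqref{Q}, \eqref{rules}, \eqref{dyad} and \eqref{BV} give
\[
\sum_z\E[W'\psi_z(y_j)]_{u_j}\le
\frac C\kappa\,\E\Big[\frac{[W_j]_{y_j}}{d(y_j)}+\frac{|W_j|}{r_0\,d(y_j)}+\frac{|W_j|}{d(y_j)^2};\ d(y_j)\ge\frac{r_0}2\Big]
\le\frac{C\ell^2M_j}{\kappa r_0}=C\varepsilon M_j .
\]
By Eq.~\eqref{poinc},
\[
\sum_z\big|\E W'\psi_z(y_j)\big(F(z,u_j)-\bar g(z)\big)\big|\le C\varepsilon M_j .
\]
It remains to replace $z$ by $y_j$. In $\bar g$ this changes the value by at most $Cr_0\ell$. Suppose that $\tau_j\le\kappa$ and that the points $y_j+iu_j$, $1\le i\le\tau_j$, avoid $A_{r_0}$. Then the parallel flight from $z$ has the same length, so $|F(z,u_j)-F(y_j,u_j)|\le r_0\ell$. By Eq.~\eqref{flux}, the remaining orbits have weight at most $Cr_0\ell M_j$.
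\end{proof}

\subsection{Brownian limit}

Consider the operators $g\mapsto P(e^{\theta\cdot f}g)$ on continuous functions on $\overline B$, where $\theta\in\mathbb C^2$. They depend analytically on $\theta$ and do not depend on $\kappa$. At $\theta=0$ the eigenvalue $1$ is simple and isolated. For $|\theta|\le\theta_0$, with $\theta_0$ small, it continues analytically to an eigenvalue $\lambda_\theta$ with an eigenfunction $\phi_\theta$, normalized by $\int_B\phi_\theta=b$. The eigenvalue equation extends $\phi_\theta$ to all of $\TT^2$.

Integrating that equation over $B$ gives $\lambda_\theta=b^{-1}\int_Be^{\theta\cdot f}\phi_\theta$. Expanding, we find
\begin{equation}\label{lambda}
\phi_\theta=1+\theta\cdot\sum_{k\ge1}P^kf+O(|\theta|^2),\qquad
\lambda_\theta=1+\frac{\sigma^2}{4b}\,\theta\cdot\theta+O(|\theta|^3).
\end{equation}
The quadratic term is a multiple of $\theta\cdot\theta$ because it is invariant under the symmetries of the square.

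Put $g_\theta=e^{\theta\cdot f}\phi_\theta-1$. Then $\sup|g_\theta|\le C|\theta|$ and $\lambda_\theta\phi_\theta=1+Pg_\theta$. Hence $\|\phi_\theta-1\|_*\le C|\theta|$, and consequently $\|g_\theta\|_*\le C|\theta|$. Choose $e_j=e^{\theta\cdot f}$, and apply Eq.~\eqref{loss} to the constant $1$ and Eq.~\eqref{onestep} to $g_\theta$. This gives
\begin{equation}\label{rec}
\E W_{j+1}\phi_\theta(y_{j+1})=\lambda_\theta\,\E W_j\phi_\theta(y_j)+O\big((\eta+|\theta|\varepsilon)M_j\big).
\end{equation}
The factor $|\theta|$ in front of $\varepsilon$ is what allows us to reach times of order $\varepsilon^{-2}=\kappa/\ell^4$.

Let $S^*_N=\sum_{j=1}^Nf(y_j)$. Taking all $e_j=1$ in Eq.~\eqref{loss} gives
\begin{equation}\label{G}
\E(1-G_N)\le CN\eta .
\end{equation}
Next take $e_j=1$ for $j<i$ and $e_j=e^{\theta\cdot f}$ for $j\ge i$, with $\theta$ real. We may assume that $1/2\le\phi_\theta\le2$. For $j\ge i$, let $Z_j$ be the maximum of $2$ and the numbers $\E W_k\phi_\theta(y_k)$, $i\le k\le j$. Then $M_j\le2Z_j$, and Eq.~\eqref{rec} gives
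\[
Z_{j+1}\le\big(1+C(|\theta|^2+\varepsilon^2+\eta)\big)Z_j .
\]
Therefore
\begin{equation}\label{subg}
\E\,G_{i+N}\,e^{\theta\cdot(S^*_{i+N}-S^*_i)}\le Ce^{CN|\theta|^2}\qquad(N\le\kappa/\ell^4).
\end{equation}
For real $\theta$ with $|\theta|>\theta_0$ the same bound follows from $|f|\le1$.

From now on $n$ is as in Theorem \ref{th1}, so that $n\varepsilon^2\to0$ and $n\eta\to0$. All our bounds are uniform in $x_0$, so they also hold for $\langle\cdot\rangle$. Since $G_j$ decreases with $j$, Eq.~\eqref{subg} implies
\begin{equation}\label{four}
\langle G_n|S^*_j-S^*_i|^4\rangle\le C(j-i)^2\quad(0\le i<j\le n),\qquad
\big\langle G_n\max_{j\le n}|S^*_j|^4\big\rangle\le Cn^2 .
\end{equation}
The second bound follows from the first by dyadic chaining: the $k$th subdivision of $[0,n]$ contributes at most $C\sqrt n\,2^{-k/4}$ to the $L^4$ norm of the maximum. By Eqs.~\eqref{G} and \eqref{four} and Kolmogorov's criterion \cite{bill}, the processes $S^*_{\lfloor ns\rfloor}/\sqrt n$ are tight.

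To identify the limit, divide $[0,1]$ into finitely many intervals of lengths $s_k$. When $j/n$ lies in the $k$th interval, take $\theta=\mathrm i\zeta_k/\sqrt n$, with $\zeta_k\in\mathbb R^2$ fixed. Now $M_j=1$ and $|\lambda_\theta|\le1$. The errors in Eq.~\eqref{rec} add up to $O(n\eta+\sqrt n\,\varepsilon)=o(1)$, and each change of $\phi_\theta$ costs $O(n^{-1/2})$. By Eqs.~\eqref{lambda} and \eqref{G}, the joint characteristic function of the increments tends to
\[
\exp\Big(-\frac{\sigma^2}{4b}\sum_ks_k|\zeta_k|^2\Big).
\]
Thus $S^*_{\lfloor ns\rfloor}/\sqrt n$ converges to a Brownian motion with covariance $\sigma^2sI/(2b)$.

We now return to real time. We have $S_n=S^*_{K_n}$, where $K_n=\sum_{t=1}^n1_B(x_t)\le n$ counts the kicks. We claim that $K_n/n\to b$ in probability. Stationarity gives, for $m\le n$,
\begin{equation}\label{lln}
\langle|K_n/n-b|\rangle\le\langle|K_m/m-b|\rangle+m/n .
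\end{equation}
Fix integers $m_0,\dots,m_{k-1}$ and take $e_j=1_{\tau_j=m_j}$. Apply Eq.~\eqref{onestep} for $j=k-1,\dots,0$ in turn; the successive test functions have bounded norm $\|\cdot\|_*$. Together with Eq.~\eqref{G}, this shows that the probability of $\tau_0=m_0,\dots,\tau_{k-1}=m_{k-1}$ tends to its value in the random flight model as $\kappa\to\infty$. For fixed $m$, the law of $K_m$ therefore converges to its law in that model.

The chain is uniformly ergodic, since $P(x,y)\ge7/4$. Its stationary mean flight length is $1/b$, because Kac's formula for the free map $(x,v)\mapsto(x+v,v)$ gives $\int_{B\times\TT^2}\tau=1$. So $K_m/m\to b$ almost surely in the random flight model. Letting first $n,\kappa\to\infty$ and then $m\to\infty$ in Eq.~\eqref{lln} proves the claim.

The same argument and monotonicity give $K_{\lfloor ns\rfloor}/n\to bs$ in probability, uniformly in $s$. This change of time proves the Brownian limit in Theorem \ref{th1}. In particular, $|S_n|^2/(n\sigma^2)$ converges in law to an exponential variable of mean one.

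\subsection{Mean energy}

Convergence in law does not yet determine the mean energy, since the rare orbits removed by $G_n$ could accelerate ballistically. We control them by using stationarity on all time scales.

Put $L=C_2\sqrt\ell$. Call a block $I$ of consecutive times \emph{bad} if $|\sum_{t\in I}f(x_t)|>L\sqrt{|I|}$. Equation \eqref{subg} gives Gaussian tails for $S^*_N$ under the weight $G_N$. Since $S_m=S^*_N$ for some $N\le m$, a block of length $m\le n$ is bad with probability at most
\[
\langle1-G_m\rangle+\sum_{N\le m}\big\langle G_N1_{|S^*_N|>L\sqrt m}\big\rangle\le Cm\eta+Cme^{-L^2/C}\le Cm\eta,
\]
provided that $C_2$ is large.

Split $\{1,\dots,n\}$ repeatedly into two nearly equal blocks, down to single times. This binary tree has at most $C\ell$ levels. Hence the number $\beta$ of its bad blocks satisfies $\langle\beta\rangle\le Cn\eta\ell$.

Descend from the root, stopping at each block that is not bad. Single times are never bad, so we obtain a partition of $\{1,\dots,n\}$ into at most $\beta+1$ such blocks. By the Cauchy--Schwarz inequality, every orbit satisfies
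\[
|S_n|^2\le L^2n(\beta+1).
\]
Consequently
\[
\frac1n\langle(1-G_n)|S_n|^2\rangle\le L^2\big(\langle1-G_n\rangle+\langle\beta\rangle\big)\le Cn\eta\ell^2=\frac{Cn\ell^4}{\kappa}\to0 .
\]
On the other hand, $G_n|S_n|^2/n$ is bounded in $L^2$ by Eq.~\eqref{four}. Thus $|S_n|^2/n$ is uniformly integrable along our sequence, and $\langle|S_n|^2\rangle/n\to\sigma^2$. Equation \eqref{energy} completes the proof of Theorem \ref{th1}.

The theorem also holds for any fixed bounded density of $(x_0,v_0)$ with bounded support. Modulo one, such a density is dominated by a multiple of Lebesgue measure. Tightness, uniform integrability and the limit of $K_n/n$ therefore carry over. For the characteristic function, approximate the density in $L^1$ by a Lipschitz one, use the latter as $W_0$, and include $V_0$ in the maximum defining $M_j$. The only new error is $O(|\theta|)$, in the step $j=0$ of Eq.~\eqref{rec}.

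\section{Accelerator modes}

We now prove Theorem \ref{th2}. The upper bound follows from Eq.~\eqref{energy} and $|S_n|\le n$. For the lower bound we need an accelerating orbit that is stable in both degrees of freedom. This is delicate, because at every point of $B$ at least one eigenvalue of $\kappa H$ is of order $\kappa$. We use an orbit whose radial and tangential directions are nearly exchanged at each kick.

\subsection{An orbit of period two}

The positions satisfy
\begin{equation}\label{second}
x_{n+1}+x_{n-1}=2x_n+\kappa f(x_n)\pmod{\mathbb Z^2}.
\end{equation}
Let $R=\operatorname{diag}(1,-1)$, so that $f(Rx)=Rf(x)$. For a large integer $m$ and a real parameter $\mu>4$, put
\begin{equation}\label{orbit}
x_*=(X_1,X_2)=\Big(\frac m\mu,\frac{m-1}{\mu-4}\Big)=\rho\,(\cos\vartheta,\sin\vartheta),\qquad
\kappa=-\frac{\mu\rho}{\sin8\pi\rho}.
\end{equation}
Here $\rho=|x_*|$ is dimensionless. It decreases from $\infty$ to $0$ as $\mu$ increases, and we consider the range $3/16-1/m\le\rho\le3/16$.

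We have $\kappa f(x_*)=-\mu x_*$. Since $\mu X_1$ and $(\mu-4)X_2$ are integers, $x_n=R^nx_*$ solves Eq.~\eqref{second}. Every kick on this orbit changes the first component of the velocity by $-m$.

The identity $\mu(X_1-X_2)=1-4X_2$ shows that $X_1,X_2\to3/(16\sqrt2)$ as $m\to\infty$. It follows that, uniformly in the range considered,
\begin{equation}\label{limits}
\kappa=\sqrt2\,m+O(1),\qquad\frac\kappa\mu\to\frac3{16},\qquad\sin2\vartheta\to1,\qquad
\mu\cos2\vartheta=\frac{(1-4X_2)(X_1+X_2)}{\rho^2}\to\Theta=\frac{16\sqrt2}3-4 .
\end{equation}
Note that $3.54<\Theta<3.55$.

The tangential eigenvalue of $2+\kappa H(x_*)$ is $2-\mu$. We write the radial eigenvalue as $\Delta/\mu$, where
\[
\Delta=\mu\,(2-8\pi\mu\rho\cot8\pi\rho).
\]
At $\rho=3/16$ we have $\Delta=2\mu$. At $\rho=3/16-1/m$ we have $\Delta/\mu\to2-64\sqrt2\,\pi^2<0$. So for any fixed bounded open interval $\mathcal J$ and all large $m$, there is an interval of $\mu$ on which $\Delta\in\mathcal J$.

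The function $\kappa(\mu)$ is analytic and unbounded in the range $1/8<\rho<1/4$, so it is not constant on any interval. We conclude that there is a nonempty open interval $I_m$ of values of $\kappa$ for which the orbit \eqref{orbit} exists with $\Delta\in\mathcal J$. We choose $\mathcal J$ below.

\subsection{The limiting map}

Let $\mathbf e_r=(\cos\vartheta,\sin\vartheta)$ and $\mathbf e_t=(-\sin\vartheta,\cos\vartheta)$, and put
\begin{equation}\label{scale}
x_n=R^n(x_*+\xi_n),\qquad\xi_n=\mu^{-2}U_n\mathbf e_r+\mu^{-3}Y_n\mathbf e_t .
\end{equation}
Equation \eqref{second} becomes
\[
R(\xi_{n+1}+\xi_{n-1})=2\xi_n+\kappa\big(f(x_*+\xi_n)-f(x_*)\big).
\]
By Taylor's formula, the right-hand side equals
\[
\mu^{-3}\big(\Delta U_n+\gamma U_n^2+o(1)\big)\mathbf e_r-\mu^{-2}\big(Y_n+o(1)\big)\mathbf e_t,\qquad\gamma=6\pi^2 .
\]
Here we used $-32\pi^2(\kappa/\mu)\sin8\pi\rho\to6\pi^2$. The errors tend to zero as $m\to\infty$, uniformly on bounded complex sets. Also,
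\[
R\mathbf e_r=\cos2\vartheta\,\mathbf e_r-\sin2\vartheta\,\mathbf e_t,\qquad
R\mathbf e_t=-\sin2\vartheta\,\mathbf e_r-\cos2\vartheta\,\mathbf e_t .
\]
By Eq.~\eqref{limits}, the rescaled map therefore differs by $o(1)$ from
\begin{equation}\label{henon}
U_{n+1}+U_{n-1}=Y_n,\qquad Y_{n+1}+Y_{n-1}=\Theta Y_n-\Delta U_n-\gamma U_n^2 .
\end{equation}

The exact map preserves the form $\mu^5\sum_{i,k}R_{ik}\,d\xi_n^i\wedge d\xi_{n+1}^k$. In the rescaled variables this form has constant coefficients, and it converges to the nondegenerate form
\[
\Theta\,dU_n\wedge dU_{n+1}-dU_n\wedge dY_{n+1}-dY_n\wedge dU_{n+1}.
\]
After a linear change of variables tending to the identity, all the maps preserve this limiting form.

Eliminate $Y$ from Eq.~\eqref{henon}. The linear part of the resulting equation multiplies a harmonic of frequency $\omega$ by
\[
\Lambda(\omega)=4\cos^2\omega-2\Theta\cos\omega+\Delta=(2\cos\omega-t_1)(2\cos\omega-t_2),
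\]
where $t_1+t_2=\Theta$ and $t_1t_2=\Delta$. The nonlinear term on the right-hand side is $-\gamma U_n^2$.

Take $t_1=2\cos\omega_1$ with $\omega_1>0$ small, and define $\Delta_*=t_1(\Theta-t_1)$. For $\Delta=\Delta_*$ we have $t_2=2\cos\omega_2$. As $\omega_1\to0$, the frequency $\omega_2$ tends to $\arccos(\Theta/2-1)$, which lies between $0.6$ and $0.8$. The origin is then elliptic, and for small $\omega_1>0$
\begin{equation}\label{nonres}
k_1\omega_1+k_2\omega_2\notin2\pi\mathbb Z\qquad\text{for }0<|k_1|+|k_2|\le4 .
\end{equation}

\subsection{Trapped orbits}

We use the KAM theorem in the following standard form \cite{akn,poschel,kp}. Let an analytic symplectic map of a ball in $\mathbb R^4$ have an elliptic fixed point satisfying Eq.~\eqref{nonres}. Suppose that in its Birkhoff normal form the derivative of the frequencies with respect to the actions is invertible at the origin. Then there is $c>0$ such that this map has invariant tori filling a volume at least $c$ in the ball. The same is true for every analytic symplectic map sufficiently close to it on a fixed complex neighborhood of the ball.

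To check the condition on the normal form, expand a small quasiperiodic solution as
\[
U=A_1\cos\varphi_1+A_2\cos\varphi_2+U^{(2)}+\cdots,
\]
where $\varphi_i$ advances by $\omega_i+\delta\omega_i$ at each step. To leading order, the actions are nonzero multiples of $A_1^2$ and $A_2^2$. At second order we find
\[
U^{(2)}=-\gamma\Big[\frac{A_1^2+A_2^2}{2\Lambda(0)}+\sum_{i=1}^2\frac{A_i^2\cos2\varphi_i}{2\Lambda(2\omega_i)}+A_1A_2\sum_\pm\frac{\cos(\varphi_1\pm\varphi_2)}{\Lambda(\omega_1\pm\omega_2)}\Big].
\]
Equating the coefficients of $\cos\varphi_i$ at third order gives
\[
\Lambda'(\omega_i)\,\delta\omega_i=\gamma^2(h_{i1}A_1^2+h_{i2}A_2^2),
\]
with
\[
h_{ii}=\frac1{\Lambda(0)}+\frac1{2\Lambda(2\omega_i)},\qquad
h_{12}=h_{21}=\frac1{\Lambda(0)}+\sum_\pm\frac1{\Lambda(\omega_1\pm\omega_2)} .
\]
Both $\Lambda'(\omega_i)$ are nonzero, so it suffices to show that $\det h\ne0$.

As $\omega_1\to0$,
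\[
\Lambda(0)\sim(4-\Theta)\omega_1^2,\qquad\Lambda(2\omega_1)\sim-3(4-\Theta)\omega_1^2 .
\]
The numbers $|\Lambda(\omega_1\pm\omega_2)|$ are of exact order $\omega_1$, and $\Lambda(2\omega_2)$ stays away from zero. Hence
\[
\Lambda(0)\,h\to\begin{pmatrix}5/6&1\\1&1\end{pmatrix},
\]
and the limit has determinant $-1/6$. Fix $\omega_1$ small enough that $\det h\ne0$ and Eq.~\eqref{nonres} holds. Let $\mathcal J$ be a sufficiently small open interval around the corresponding $\Delta_*$.

For all large $m$ and all $\kappa\in I_m$, the KAM theorem now applies to the exact rescaled map. It gives a uniformly bounded invariant set of volume at least $c$ in the variables $(U_0,Y_0,U_1,Y_1)$. By Eq.~\eqref{scale}, this set occupies a fraction at least $c\mu^{-10}$ of our ensemble, after adjusting $c$.

On this set $x_n=R^nx_*+O(\mu^{-2})$ for all $n$. Every kick therefore changes the first component of the velocity by $-m+O(\mu^{-1})$, and $|v_n|\ge mn/2$ for all $n\ge1$. Since $m$, $\mu$ and $\kappa$ are comparable,
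\[
\langle E_n\rangle\ge\frac{a^2}{2T^2}\,c\mu^{-10}\,\frac{m^2n^2}4\ge c'\,\frac{\alpha^2}{a^2}\,\kappa^{-10}n^2 .
\]
This proves Theorem \ref{th2}.

\section{Summary}

We have proved that the mean energy of the strongly kicked square billiard grows linearly for $1\ll t/T\ll\kappa/\ln^4\kappa$. Its rate is $32\pi^2\sigma^2\alpha^2/(a^2T)$, where the constant $\sigma^2$ is determined by the random flight model through Eq.~\eqref{sigma}. In the same regime the unfolded momentum is asymptotically Brownian and the energy is asymptotically exponentially distributed.

We have also shown that the linear law of Ref.~\cite{msmi} is not a general late-time law. For every large integer $m$ there is an interval of strengths near $\sqrt2\,m$ in which a fraction at least of order $\kappa^{-10}$ of the ensemble accelerates forever. The mean energy then grows quadratically. Consequently, the longest time range on which Eq.~\eqref{law} holds uniformly for all large $\kappa$ is polynomial in $\kappa$, with an exponent between $1$ and $10$.

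We have not determined this exponent, and we have not evaluated the series \eqref{sigma} beyond the bounds in Section II. It remains open whether the linear law holds for all times at typical large values of $\kappa$.

\begin{thebibliography}{99}
\bibitem{chir} B. V. Chirikov, Phys. Rep. \textbf{52}, 263 (1979).
\bibitem{rw} A. B. Rechester and R. B. White, Phys. Rev. Lett. \textbf{44}, 1586 (1980).
\bibitem{karney} C. F. F. Karney, Physica D \textbf{8}, 360 (1983).
\bibitem{kook} H.-T. Kook and J. D. Meiss, Phys. Rev. A \textbf{41}, 4143 (1990).
\bibitem{aguer} B. Aguer and S. De Bi\`evre, arXiv:1006.1556.
\bibitem{bdz} A. Blumenthal, J. De Simoi and K. Zhang, \emph{Diffusion limit for a slow-fast standard map}, arXiv:1806.06398.
\bibitem{blum} A. Blumenthal, arXiv:1710.09058.
\bibitem{openai} OpenAI, \emph{Positive metric entropy for the standard map at large parameters}, preprint (2026), github.com/openai/math.
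\bibitem{slij} S. Slijep\v{c}evi\'c, \emph{Positivity of metric entropy of the standard map at large parameters}, arXiv:2611.09361.
\bibitem{grt} V. Gelfreich, V. Rom-Kedar and D. Turaev, Chaos \textbf{22}, 033116 (2012).
\bibitem{hj} W. Hodson and C. Jarzynski, arXiv:2111.08628.
\bibitem{msmi} D. U. Matrasulov, U. R. Salomov, G. M. Milibaeva and N. E. Iskandarov, \emph{Classical dynamics and particle transport in kicked billiards}, arXiv:1106.6236.
\bibitem{dolg} D. Dolgopyat, Trans. Amer. Math. Soc. \textbf{356}, 1637 (2004).
\bibitem{ly} A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. \textbf{186}, 481 (1973).
\bibitem{nagaev} S. V. Nagaev, Theory Probab. Appl. \textbf{2}, 378 (1957).
\bibitem{bgw} J. Bourgain, F. Golse and B. Wennberg, Commun. Math. Phys. \textbf{190}, 491 (1998).
\bibitem{bill} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed. (Wiley, New York, 1999).
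\bibitem{akn} V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed. (Springer, Berlin, 2006), Chap.~6.
\bibitem{poschel} J. P\"oschel, Comm. Pure Appl. Math. \textbf{35}, 653 (1982).
\bibitem{kp} S. Kuksin and J. P\"oschel, \emph{On the inclusion of analytic symplectic maps in analytic Hamiltonian flows and its applications}, in \emph{Seminar on Dynamical Systems} (Birkh\"auser, Basel, 1994).
\end{thebibliography}

\end{document}
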